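\documentclass[12pt]{amsart}

\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\al}{\alpha}
\newcommand{\eps}{\epsilon}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\partial}
\newcommand{\cont}{\mathrm{cont}}
\newcommand{\sep}{\mathrm{sep}}
\DeclareMathOperator{\Confdim}{Confdim}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Relative $\ell_p$-cohomology via quotient metrics]{A short proof of the Bourdon--Kleiner theorem on relative $\ell_p$-cohomology}
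\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bourdon and Kleiner showed that the continuous $\ell_p$-cohomology of a Gromov hyperbolic complex, relative to quasiconvex subcomplexes that are far apart, separates boundary points as soon as $p$ is slightly above the conformal dimension. We give a short proof. Their multiscale construction of H\"older functions is replaced by one distance function for a quotient metric, which also yields the optimal H\"older exponent. In addition we prove their estimate for elementary polygonal complexes directly, without Fuchsian buildings.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection*{Background}
H\"older functions on the boundary of a hyperbolic space give classes in its first $\ell_p$-cohomology \cite{E,BP}. Bourdon \cite{B} studied amalgamated products by means of H\"older functions that are constant on a prescribed family of limit sets. Bourdon and Kleiner \cite{BK} then proved that this constraint costs almost nothing in the exponent $p$ when the sets are well separated. They deduced, among other things, that a hyperbolic group with Sierpinski carpet boundary can fail to have the Combinatorial Loewner Property. The aim of this note is to give a simpler proof of their theorem.

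\subsection*{Setup}
We keep the assumptions of \cite{BK}. Thus $Y$ is a connected, simply connected, Gromov hyperbolic simplicial complex, built from regular Euclidean simplices of side $1$, whose links have uniformly bounded size. It is \emph{nondegenerate}: each point is uniformly close to the three sides of an ideal geodesic triangle. We write $\Confdim(\D Y)$ for the Ahlfors regular conformal dimension of the boundary, and $\D H$ for the limit set of a subset $H\subset Y$.

Let $W\subset Y$ be a subcomplex. Throughout, $p\in[1,\infty)$. A class in the relative cohomology $\ell_pH^1_{\cont}(Y,W)$ is represented by a function $f:Y^{(0)}\to\R$ that is constant on each component of $W$, extends continuously to $Y^{(0)}\cup\D Y$, and satisfies
$$\|df\|_p^p=\sum_{[vw]\in Y^{(1)}}|f(v)-f(w)|^p<\infty .$$
Two such functions are identified when their difference is in $\ell_p(Y^{(0)})+\R$. The cohomology \emph{separates} two boundary points if the extension of some such $f$ takes different values at them.

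\subsection*{Construction of relative classes}
The main theorem is the following; it is \cite[Theorem 1.1]{BK}.

\begin{theorem}[Bourdon--Kleiner]\label{main}
Given $Y$ as above, $\al\in(0,1)$ and $C\ge0$, one can find $D\ge1$ for which the following holds. Let $W\subset Y$ be a subcomplex, and assume that
\begin{enumerate}
\item each component $H$ of $W$ is $C$-quasiconvex;
\item each point of a component $H$ is within distance $C$ of a complete geodesic contained in $H$;
\item distinct components are at distance at least $D$.
\end{enumerate}
If $p>\frac1\al\Confdim(\D Y)$, then $\ell_pH^1_{\cont}(Y,W)$ separates any two distinct points of $\D Y$ that are not in the limit set of one component of $W$.
\end{theorem}

The difficulty is concentrated in a statement about metric spaces. It is \cite[Theorem 1.2]{BK}, except that we give an explicit constant, which turns out to be optimal (Example \ref{cantor}).

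\begin{theorem}\label{holder}
Let $\al\in(0,1)$ and $\Delta>0$ satisfy
\begin{equation}\label{threshold}
(2+1/\Delta)^\al\le2,\qquad\text{that is,}\qquad \Delta\ge(2^{1/\al}-2)^{-1}.
\end{equation}
Let $\C$ be a countable family of closed sets of positive diameter in a bounded metric space $Z$, with
\begin{equation}\label{separated}
\dist(A,B)\ge\Delta\min\{\diam A,\diam B\}
\end{equation}
for all distinct $A,B\in\C$. If $z_1\ne z_2$ do not belong to a common member of $\C$, there is an $\al$-H\"older function $u:Z\to\R$ with $u(z_1)\ne u(z_2)$ that is constant on each member of $\C$ and takes different values on different members.
\end{theorem}

In \cite{BK} the function $u$ is an infinite sum of Lipschitz corrections, one for each dyadic scale. This requires a lemma on which scales can interact, a recursive control of the Lipschitz constants, a McShane extension at every step, and a final summation over the scales.

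We instead collapse the members of $\C$ in the metric space $(Z,d^\al)$, and use the distance to $z_1$ in the quotient. This function is H\"older and constant on the members of $\C$ by definition. One only has to see that nothing else gets collapsed, and this comes from a single observation: under (\ref{threshold}), a chain of sets gains nothing by passing through a set smaller than its two neighbors. Along an efficient chain the diameters therefore rise and then fall, so that such a chain contains only one real shortcut.

\subsection*{Elementary polygonal complexes}
The paper \cite{BK} contains a second construction of relative classes, which underlies its upper bounds for conformal dimension as well as those of Mackay \cite{M}. The result is \cite[Theorem 1.4]{BK}; the terminology is recalled in Section \ref{polygons}.

\begin{theorem}[Bourdon--Kleiner]\label{pq}
Let $Y$ be an elementary polygonal complex with frontier $\T$, with perimeters in $[2m_1,2m_2]$ and black edges of thickness in $[k_1,k_2]$, where $m_1\ge3$ and $k_1\ge2$. Then
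$$1+\frac{\log(k_1-1)}{\log(m_2-1)}\le p_{\ne0}(Y,\T)\le p_{\sep}(Y,\T)\le1+\frac{\log(k_2-1)}{\log(m_1-1)}.$$
\end{theorem}

This is independent of Theorem \ref{main}, and we include it because it also has a short proof. The original proof of the lower bound uses the Combinatorial Loewner Property and the exact conformal dimension of boundaries of Fuchsian buildings. We only use H\"older's inequality in each polygon.

\subsection*{Relation to earlier work}
As explained in \cite[Section 4]{BK}, the argument of \cite[Proposition 1.3]{B} already gives Theorem \ref{holder} with some exponent $\al(\Delta)>0$. What is needed for Theorem \ref{main} is that $\al(\Delta)\to1$ as $\Delta\to\infty$. The quotient pseudometric is a standard object \cite[Chapter I.5]{BH}, and the idea that chains do not degenerate after passing to a suitable power goes back to Frink's metrization lemma \cite{F}; see \cite{S}. Our contribution is the deletion argument of Section \ref{collapse}.

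The reduction of Theorem \ref{main} to the boundary follows the plan of \cite[Section 4]{BK}, and the extension of boundary functions is that of Elek \cite{E} and Bourdon--Pajot \cite{BP}. We prove both steps in full. The function used for the upper bound in Theorem \ref{pq} is a combinatorial version of the one in \cite[Section 6]{BK}. No result of \cite{BK} is used in the proofs.

\subsection*{Organization of the paper}
Section \ref{prelim} lists the standard facts that we quote. Theorem \ref{holder} is proved in Section \ref{collapse}, Theorem \ref{main} in Section \ref{relative}, and Theorem \ref{pq} in Section \ref{polygons}.

\section{Preliminaries}\label{prelim}

This section fixes notation for the complex $Y$ of Theorem \ref{main} and its boundary. It is needed only in Section \ref{relative}.

\subsection*{Hyperbolic spaces}
We write $|x-y|$ for the distance in $Y$. The number of vertices in a ball is bounded in terms of its radius. Fix a vertex $o$, and let $(\cdot|\cdot)$ be the Gromov product based at $o$. For each $z\in\D Y$ choose a unit speed geodesic ray $t\mapsto z(t)$ from $o$ to $z$. We use three standard consequences of the thinness of triangles \cite{GH,BH}, in which the errors depend only on the hyperbolicity constant.
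\begin{itemize}
\item[(H1)] $|z(t)-z'(t)|=2\max\{0,\,t-(z|z')\}+O(1)$.
\item[(H2)] A complete geodesic with ends $z,z'$ is at Hausdorff distance $O(1)$ from the set $\{z(t),z'(t): t\ge(z|z')\}$.
\item[(H3)] If $H$ is $C$-quasiconvex, a complete geodesic with both ends in $\D H$ stays within $C+O(1)$ of $H$.
\end{itemize}
Fix a visual metric $d$ on $\D Y$, so that $d(z,z')\asymp a^{-(z|z')}$ for some $a>1$. Under our assumptions $(\D Y,d)$ is compact, doubling and uniformly perfect.

\subsection*{Conformal dimension}
A metric $\delta$ on $\D Y$ is \emph{Ahlfors $Q$-regular} if there is a measure $\mu$ giving mass $\asymp r^Q$ to each $\delta$-ball of radius $r\le\diam_\delta\D Y$. The number $\Confdim(\D Y)$ is the infimum of the $Q$ for which some Ahlfors $Q$-regular metric $\delta$ is quasi-M\"obius equivalent to $d$.

A quasi-M\"obius homeomorphism between bounded spaces is quasisymmetric \cite{V}, as is its inverse, and a quasisymmetric map on a bounded uniformly perfect space is H\"older \cite[Proposition 10.6 and Corollary 11.5]{H}. For such a metric $\delta$ this means the following.
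\begin{itemize}
\item[(Q1)] There is a homeomorphism $\eta$ of $[0,\infty)$ such that $d(z,w)\le t\,d(z,z')$ implies $\delta(z,w)\le\eta(t)\,\delta(z,z')$, and likewise with $d$ and $\delta$ exchanged.
\item[(Q2)] There is $\theta>0$ such that $\delta\lesssim d^{\,\theta}$.
\end{itemize}

\section{Collapsing relatively separated sets}\label{collapse}

This section contains the main argument. Let $(Z,d)$, $\C$, $\al$ and $\Delta$ be as in Theorem \ref{holder}. By a \emph{piece} we mean a member of $\C$, or a singleton contained in no member of $\C$. The pieces are closed and partition $Z$, and (\ref{separated}) holds for any two distinct pieces.

A \emph{chain} from $x$ to $y$ is a sequence of pieces $A_0,\dots,A_n$ with $x\in A_0$ and $y\in A_n$. Its \emph{cost} is
$$\sum_{i=1}^n\dist(A_{i-1},A_i)^\al .$$
Let $\rho(x,y)$ be the infimum of these costs. Clearly $\rho$ is a pseudometric, $\rho\le d^\al$, and $\rho(x,y)=0$ when $x$ and $y$ lie in the same piece. Hence each function $\rho(x,\cdot)$ is $\al$-H\"older with constant $1$, and is constant on pieces.

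\begin{proposition}\label{quotient}
If $\rho(x,y)=0$, then $x$ and $y$ lie in the same piece.
\end{proposition}

\begin{proof}
For $0\le s\le t$ we have
\begin{equation}\label{concave}
(t+s+s/\Delta)^\al\le t^\al+s^\al .
\end{equation}
Indeed, for $t=s$ this follows from (\ref{threshold}), and by concavity the left side minus the right side is nonincreasing in $t$.

Let $\eps>0$. Among the chains from $x$ to $y$ of cost less than $\eps^\al$, take one with the fewest terms, say $A_0,\dots,A_n$. Its consecutive terms are distinct. Suppose that some $A_i$, $0<i<n$, has diameter no larger than that of either neighbor, and let $s\le t$ be its distances to the two neighbors. Then $\diam A_i\le s/\Delta$ by (\ref{separated}), so
$$\dist(A_{i-1},A_{i+1})\le t+s+s/\Delta .$$
By (\ref{concave}) we could delete $A_i$ without raising the cost, a contradiction.

The sequence of diameters thus has no interior local minimum. So if $M$ is a term of largest diameter, the diameters are nondecreasing up to $M$ and nonincreasing after it. By (\ref{separated}), the diameter of each other term is at most $1/\Delta$ times its distance to the next term in the direction of $M$. Therefore
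$$\dist(x,M)+\dist(y,M)\le\Big(1+\frac1\Delta\Big)\sum_{i=1}^n\dist(A_{i-1},A_i)<\Big(1+\frac1\Delta\Big)\eps,$$
where the last step uses $\sum t_i\le(\sum t_i^\al)^{1/\al}$.

Letting $\eps\to0$, we get pieces $M_k$ with $\dist(x,M_k)+\dist(y,M_k)\to0$. We may assume $x\ne y$. Then $\liminf\diam M_k\ge d(x,y)>0$, whereas $\dist(M_k,M_l)\to0$ as $k,l\to\infty$. By (\ref{separated}) the $M_k$ are eventually all the same piece. Being closed, this piece contains $x$ and $y$.
\end{proof}

In particular $\rho(z_1,\cdot)$ separates $z_1$ from every point outside its piece, and this is all that Theorem \ref{main} requires. To distinguish all members of $\C$ at once we take a generic combination of such functions.

\begin{proof}[Proof of Theorem \ref{holder}]
Let $x_0=z_1$, and let $x_1,x_2,\dots$ consist of one point from each member of $\C$. For $0<t<1$ the function $u_t=\sum_n t^n\rho(x_n,\cdot)$ is $\al$-H\"older and constant on pieces. If $y$ is not in the piece of $x_m$, then $u_t(y)-u_t(x_m)$ is a power series in $t$ with bounded coefficients, and its $m$-th coefficient $\rho(x_m,y)$ is nonzero by Proposition \ref{quotient}. So it has at most countably many zeros in $(0,1)$. The theorem asks that countably many such series be nonzero, and hence $u=u_t$ works for all $t$ outside a countable set.
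\end{proof}

\begin{example}\label{cantor}
Condition (\ref{threshold}) cannot be weakened. Let $Z=[0,1]$ and $\lambda=(2+1/\Delta)^{-1}$. Consider the central Cantor set whose $n$-th stage consists of $2^n$ intervals of length $\lambda^n$, and let $\C$ consist of the closures of its gaps. A gap created at stage $n$ has length $\lambda^n/\Delta$, and is at distance at least $\lambda^n$ from every other gap of stage at most $n$. So (\ref{separated}) holds. An $\al$-H\"older function $u$ that is constant on the gaps satisfies $|u(1)-u(0)|\lesssim(2\lambda^\al)^n$ for all $n$. If (\ref{threshold}) fails, this forces $u(0)=u(1)$.
\end{example}

\section{From the boundary to relative cohomology}\label{relative}

In this section we deduce Theorem \ref{main} from Proposition \ref{quotient}. Fix an Ahlfors $Q$-regular metric $\delta$ on $\D Y$ that is quasi-M\"obius equivalent to $d$, and let $W$ satisfy conditions (1)--(3) of the theorem. The limit set of each component of $W$ is compact, and by (2) it has at least two points. Implicit constants may depend on $Y$, $d$, $\delta$ and $C$, but not on $W$ or $D$. We need two lemmas.

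\begin{lemma}\label{apart}
Given $\Delta>0$, if $D$ is large enough then any two distinct components $H,H'$ of $W$ satisfy
$$\dist_\delta(\D H,\D H')\ge\Delta\min\{\diam_\delta\D H,\diam_\delta\D H'\}.$$
\end{lemma}

\begin{proof}
Let $z\in\D H$ and $z'\in\D H'$. Choose $w\in\D H$ farthest from $z$, and $w'\in\D H'$ farthest from $z'$, for the metric $\delta$. By symmetry assume that $t:=(z|w)\ge(z'|w')$. By (H2) and (H3), the point $z(t)$ is within $O(1)$ of $H$, and $z'(t)$ is within $O(1)$ of $H'$. So $|z(t)-z'(t)|\ge D-O(1)$. For large $D$, (H1) gives $t-(z|z')\ge D/2-O(1)$; that is, $d(z,w)\le Ka^{-D/2}d(z,z')$ for a constant $K$. By (Q1),
$$\diam_\delta\D H\le2\,\delta(z,w)\le2\,\eta(Ka^{-D/2})\,\delta(z,z'),$$
and $2\eta(Ka^{-D/2})\le1/\Delta$ once $D$ is large.
\end{proof}

\begin{lemma}\label{extend}
Let $u$ be a $\beta$-H\"older function on $(\D Y,\delta)$ that is constant on the limit set of each component of $W$. If $\beta p>Q$, then $u$ is the boundary value of a function $f$ representing a class in $\ell_pH^1_{\cont}(Y,W)$.
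\end{lemma}

\begin{proof}
We may assume that the H\"older constant of $u$ is at most $1$. Let $S_n$ be the set of vertices $v$ with $n\le|v-o|<n+1$. By nondegeneracy each $v\in S_n$ is within $O(1)$ of a complete geodesic. If $v$ lies in a component $H$ of $W$, we take this geodesic inside $H$, using (2). By (H2), one of its ends $z_v$ satisfies
$$|v-z_v(n)|=O(1).$$
Put $f(v)=u(z_v)$. This is constant on each $H$, since $z_v\in\D H$ for $v\in H$. As $(v|z_v)\ge n-O(1)$, we have $z_v\to z$ whenever $v\to z\in\D Y$. So $f$ extends continuously by $u$.

For $v\in S_n$ let $r_v$ be the maximum of $\delta(z_v,z_w)$ over the neighbors $w$ of $v$. For such $w$ we have $|z_v(n)-z_w(n)|=O(1)$, so $d(z_v,z_w)\lesssim a^{-n}$ by (H1). Hence $r_v\lesssim a^{-\theta n}$ by (Q2). Moreover, if $z$ is in the ball $B_v=B_\delta(z_v,r_v)$, then $d(z_v,z)\lesssim a^{-n}$ by (Q1), and so $|v-z(n)|=O(1)$ by (H1). Thus each $z$ belongs to boundedly many of the balls $B_v$, $v\in S_n$, and
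$$\sum_{v\in S_n}r_v^Q\lesssim\sum_{v\in S_n}\mu(B_v)\lesssim\mu(\D Y)<\infty .$$
It follows that
\[
\|df\|_p^p\lesssim\sum_{n\ge0}\sum_{v\in S_n}r_v^{\beta p}\lesssim\sum_{n\ge0}a^{-\theta n(\beta p-Q)}<\infty .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The number $p_0=\max\{1,\frac1\al\Confdim(\D Y)\}$ is larger than $\Confdim(\D Y)$, so we can choose $\delta$ with $Q<p_0$. Fix $\beta\in(Q/p_0,1)$, and let $D$ be given by Lemma \ref{apart} for $\Delta=(2^{1/\beta}-2)^{-1}$. Then Proposition \ref{quotient} applies, with exponent $\beta$, to the limit sets of the components of $W$ in $(\D Y,\delta)$. If $z_1\ne z_2$ are not in a common limit set, the function $u=\rho(z_1,\cdot)$ takes different values at $z_1$ and $z_2$. It is $\beta$-H\"older and constant on each limit set, so by Lemma \ref{extend} it comes from $\ell_pH^1_{\cont}(Y,W)$ for every $p\ge p_0$.
\end{proof}

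\section{Critical exponents of elementary polygonal complexes}\label{polygons}

This section proves Theorem \ref{pq}. We first recall the definitions from \cite{BK}.

\begin{definition}
Let $Y$ be a connected, simply connected, locally finite union of polygons, any two of which meet in at most one vertex or one edge. It is an \emph{elementary polygonal complex} if its edges are colored so that each polygon has at least six sides, alternately black and white, each white edge lies in exactly one polygon, and each black edge lies in at least two. The \emph{perimeter} of a polygon is its number of sides, and the \emph{thickness} of an edge is the number of polygons containing it. The white edges form the \emph{frontier} $\T$.
\end{definition}

Each polygon is given the metric of a regular right-angled polygon with unit sides and constant negative curvature. Then $Y$ is negatively curved, and the components of $\T$ are convex trees, called \emph{frontier trees}. The space $\ell_pH^1_{\cont}(Y,\T)$ is defined as in the introduction. The infimum of the $p\ge1$ for which it is nonzero is $p_{\ne0}(Y,\T)$. The infimum of those for which it separates any two distinct boundary points not in the limit set of one frontier tree is $p_{\sep}(Y,\T)$.

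\begin{proof}[Proof of Theorem \ref{pq}]
Assume first that the vertex links are connected. Since white edges have thickness one, each link is then a star, and each vertex lies on exactly one black edge. So $Y$ deformation retracts onto the graph $G$ that joins the center of each polygon to the midpoints of its black sides. Hence $G$ is a tree. It is quasi-isometric to $Y$, and its ends are the points of $\D Y$.

Choose a black edge $e_0$ as a root. A polygon of perimeter $2m$ now has one \emph{parent} black side, nearest to $e_0$, and $m-1$ \emph{child} black sides. A black edge $e\ne e_0$ of thickness $k$ is the parent side of $k-1$ polygons. For a function $f$ that is constant on white edges, let $E_n$ be the sum of $|df(e)|^p$ over the black edges of the $n$-th generation, so that $\|df\|_p^p=\sum_{n\ge0}E_n$.

\emph{Lower bound.} Let $f$ be nonconstant, and choose $e_0$ with $df(e_0)\ne0$. In a polygon of perimeter $2m$ with parent side $e$, the increments of $f$ along the child sides add up to $\pm df(e)$. By H\"older's inequality, the $p$-th powers of their absolute values add up to at least $(m-1)^{1-p}|df(e)|^p$. Hence
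$$E_{n+1}\ge(k_1-1)(m_2-1)^{1-p}E_n .$$
So $\|df\|_p<\infty$ forces $(k_1-1)(m_2-1)^{1-p}<1$, which gives the first inequality of the theorem.

\emph{Upper bound.} Suppose $(k_2-1)(m_1-1)^{1-p}<1$. Give $f$ the values $0$ and $1$ at the ends of $e_0$, and proceed outwards. If the parent side of a polygon of perimeter $2m$ has the values $b$ and $c$ at its ends, give the $m$ white sides, in order, the $m$ equally spaced values from $b$ to $c$. Then
$$E_{n+1}\le(k_2-1)(m_1-1)^{1-p}E_n\qquad(n\ge1),$$
so $\|df\|_p<\infty$. Let $I(e)\subset[0,1]$ be the interval between the values of $f$ at the ends of a black edge $e$. It contains the values on all descendants of $e$, and its length is positive and at most $2^{-n}$ in generation $n$. Thus $f$ extends continuously to $\D Y$.

Let $z_1,z_2$ be distinct points of $Y^{(0)}\cup\D Y$ that are not in the closure of one frontier tree. Let $\sigma$ be the geodesic of $G$ between them, a vertex being represented by its black edge, and choose the root $e_0$ on $\sigma$. If $f$ does not separate $z_1$ from $z_2$, their common value $s$ belongs to $I(e)$ for every black edge $e$ on $\sigma$.

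Suppose $s\in\{0,1\}$. Then each such $e$ has exactly one end where $f=s$. For consecutive edges these ends are joined by a white edge, because the white sides of a polygon carry distinct values. So $z_1$ and $z_2$ are in the closure of one frontier tree, contrary to assumption.

Hence $0<s<1$, and $z_1,z_2$ lie in different branches at $e_0$. Replace $f$ by $f^2$ on the branch containing $z_1$. This keeps the values on $e_0$, preserves continuity, and at most doubles each increment. The new function separates $z_1$ from $z_2$, which gives the last inequality of the theorem.

\emph{Middle inequality.} The frontier trees through the ends of $e_0$ are infinite, since every vertex lies on at least two white edges, and $f$ equals $0$ on one and $1$ on the other. So there are two boundary points that are not in the limit set of one frontier tree. A class separating them is nonzero, whence $p_{\ne0}\le p_{\sep}$.

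\emph{Disconnected links.} In general, cut $Y$ at each vertex according to the components of its link. Since $Y$ is simply connected, this presents it as a tree-like union of convex subcomplexes $Y'$ of the kind just treated, glued at single vertices. The lower bound uses only the $Y'$ containing $e_0$. Each $Y'$ admits a continuous retraction $\pi:Y\cup\D Y\to Y'\cup\D Y'$, which collapses everything attached at a vertex to that vertex. The map $f\mapsto f\circ\pi$ creates no new nonzero increments, so the functions constructed above extend to $Y$. This gives the middle inequality.

Finally, if distinct $z_1,z_2\in\D Y$ are not in the limit set of one frontier tree, the geodesic between them leaves $\T$ inside some $Y'$. Its part in $Y'$ joins $\pi(z_1)$ to $\pi(z_2)$. By convexity these two points are not in the closure of one frontier tree of $Y'$. They are therefore separated by some $f$ as above, and $f\circ\pi$ separates $z_1$ from $z_2$.
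\end{proof}

\end{document}
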